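\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ha}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rough isometries and volume growth of quasihyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

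\begin{document}

\begin{abstract}
We determine all planar domains whose quasihyperbolic metric is roughly isometric to the hyperbolic plane. They are exactly the simply connected domains whose Riemann map $\varphi$ satisfies $\log\varphi'\in\mathrm{BMOA}$. For an arbitrary proper subdomain of $\R^n$, $n\geq2$, we prove that quasihyperbolic balls have the maximal volume growth $e^{(n-1)R}$ if and only if a one-sided Jones square function is finite on a boundary set of positive $\Ha^{n-1}$-measure. In particular, every planar chord-arc domain is roughly isometric to the hyperbolic plane, whereas for $n\geq3$ there are $C^1$ domains that are not roughly isometric to hyperbolic space. The main tool is a packing estimate obtained from barriers for inverse mean curvature flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and main result}
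Let $\Omega\subsetneq\R^n$, $n\geq2$, be a domain, and write $\delta(x)=\delta_\Omega(x)=\dist(x,\partial\Omega)$. The \emph{quasihyperbolic metric} $k=k_\Omega$ of Gehring and Palka \cite{GP76} is the length metric of $|dx|/\delta$. It is proper and geodesic \cite{BHK01}. We denote its volume measure $\delta^{-n}\,dx$ by $\vol$, its balls by $B_k(x,R)$, and we put
\[
V(x,R)=\vol B_k(x,R).
\]

How much of the Euclidean geometry of $\Omega$ can be read from the metric space $(\Omega,k)$? If the distances are known exactly, all of it can. Following work of Martin and Osgood \cite{MO86}, H\"ast\"o \cite{H07} and Richard \cite{R19}, Pandey \cite{Pan26} completed the classification of quasihyperbolic isometries and deduced that isometric planar domains are similar. If the distances are known only up to a bounded factor, very little remains: by Koebe's theorem, every simply connected domain $\Omega\subsetneq\C$ is $2$-bi-Lipschitz to the hyperbolic plane $\Hy^2$.

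\subsubsection*{The rough isometry problem}
Between these two extremes lies the natural equivalence of Gromov hyperbolic geometry \cite{BS00}. Two metric spaces $X,Y$ are \emph{roughly isometric} if there are $C<\infty$ and a map $F:X\to Y$ with $C$-dense image such that
\[
|d_Y(F(x),F(x'))-d_X(x,x')|\leq C\quad(x,x'\in X).
\]
Equivalently, their Gromov--Hausdorff distance is finite. Only half-planes are isometric to $\Hy^2$. Our main result identifies the domains that are roughly isometric to it.

\begin{theorem}\label{thm:main}
For a domain $\Omega\subsetneq\C$, the following are equivalent.
\begin{enumerate}
\item $(\Omega,k)$ is roughly isometric to $\Hy^2$.
\item $\Omega$ is simply connected, and there is $c>0$ such that $V(x,R)\geq ce^R$ for all $x\in\Omega$ and $R\geq1$.
\item $\Omega$ is simply connected, and a Riemann map $\varphi:\D\to\Omega$ satisfies $\log\varphi'\in\mathrm{BMOA}$.
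\end{enumerate}
\end{theorem}

Nothing is assumed about $\partial\Omega$. The rough isometry in (1) is usually not the Riemann map. For example, along the axis of a sector of opening $\alpha<\pi$, the quasihyperbolic and hyperbolic distances grow at the different rates $1/\sin(\alpha/2)$ and $\pi/\alpha$.

\subsection{Known results}
The domains in (3) are the \emph{BMO domains} studied by Astala and Zinsmeister \cite{AZ91} and by Bishop and Jones \cite{BJ94}. They have the following description; see \cite[Theorem~4]{BJ94} and \cite[Chapter~X]{GM05}.

\begin{Thm}[Bishop--Jones]\label{thm:BJ}
A simply connected domain $\Omega\subsetneq\C$ satisfies $\log\varphi'\in\mathrm{BMOA}$ if and only if there is $M$ such that each $x\in\Omega$ lies in a Jordan domain $D\subset\Omega$, bounded by an $M$-chord-arc curve, with
\[
\delta_D(x)\geq\delta_\Omega(x)/M,\quad
\Ha^1(\partial D)\leq M\delta_\Omega(x),\quad
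\Ha^1(\partial D\cap\partial\Omega)\geq\delta_\Omega(x)/M.
\]
\end{Thm}

Theorem~\ref{thm:main} therefore says that the large-scale geometry of $k$ detects quantitative rectifiability of the boundary.

Herron and Lindquist \cite{HL20} compared the hyperbolic and quasihyperbolic metrics of a planar domain up to isometry, bi-Lipschitz equivalence, quasisymmetry and quasi-isometry. Theorem~\ref{thm:main} settles the comparison up to rough isometry for simply connected domains. Nikolov and Andreev \cite{NA15} estimated $k$ up to an additive constant in bounded Dini-smooth domains; see also \cite{NT16}. Zhang, Kl\'en, Suomala and Vuorinen \cite{ZKSV} estimated $V(x,R)$ in terms of the dimension of an Ahlfors regular boundary. Pointed Gromov--Hausdorff convergence of quasihyperbolic domains is characterized in \cite{HRS20,Pan26}.

\subsection{Volume growth in every dimension}
Throughout, $s_j=2^{-j}$.

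\begin{definition}\label{def:jones}
We call $\xi\in\partial\Omega$ a \emph{Jones point} if there are unit vectors $\nu_j$ and numbers $b_j\geq0$ such that
\begin{equation}\label{eq:halfball}
B_j^+:=\{y\in B(\xi,s_j):(y-\xi)\cdot\nu_j>b_js_j\}\subset\Omega
\end{equation}
for all large $j$, and $\sum_j(b_j^2+|\nu_{j+1}-\nu_j|^2)<\infty$. The set of Jones points is denoted by $J(\Omega)$.
\end{definition}

The $b_j$ are one-sided versions of the $\beta$-numbers of Jones \cite{Jon90}.

\begin{theorem}\label{thm:growth}
Let $\Omega\subsetneq\R^n$, $n\geq2$, be a domain and let $x\in\Omega$.
\begin{enumerate}
\item If $\Ha^{n-1}(J(\Omega))>0$, then $V(x,R)\asymp e^{(n-1)R}$ as $R\to\infty$.
\item If $\Ha^{n-1}(J(\Omega))=0$, then $V(x,R)=o(e^{(n-1)R})$, and $(\Omega,k)$ is not roughly isometric to $\Hy^n$.
\end{enumerate}
\end{theorem}

For $n\geq3$ this characterizes maximal growth, but gives only a necessary condition for rough isometry with $\Hy^n$.

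Both theorems rest on an estimate for the \emph{excess}
\[
E(x,z)=k(x,z)+\log\frac{\delta(z)}{\delta(x)},
\]
which is nonnegative by \cite[Lemma~2.1]{GP76}.

\begin{theorem}\label{thm:excess}
There are constants $0<\gamma<n-1$ and $C$, depending only on $n$, such that for every domain $\Omega\subsetneq\R^n$ and all $x\in\Omega$, $a\geq0$ and $t,R>0$,
\begin{gather}
\vol\{z:t\leq\delta(z)\leq2t,\ E(x,z)\leq a\}\leq Ce^{\gamma a}\bigl(\delta(x)/t\bigr)^{n-1},\label{eq:packing}\\
\vol\{z\in B_k(x,R):E(x,z)\geq a\}\leq Ce^{(n-1)R-(n-1-\gamma)a}.\label{eq:tail}
\end{gather}
\end{theorem}

The strict inequality $\gamma<n-1$ is the essential point. It shows that maximal growth can only come from points of bounded excess.

\subsection{Consequences of the main results}

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item Bounded planar chord-arc domains, sectors, and the logarithmic spiral sectors of \cite{Pan26} are all roughly isometric to $\Hy^2$.
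\item If $\partial\Omega\subset\C$ meets every rectifiable curve in a set of zero length, as for the von Koch snowflake, then $(\Omega,k)$ is not roughly isometric to $\Hy^2$.
\item For every $n\geq3$ there is a periodic function $h\in C^1(\R^{n-1})$ whose epigraph satisfies $V(x,R)=o(e^{(n-1)R})$. This $C^1$ domain is not roughly isometric to $\Hy^n$.
\end{enumerate}
\end{corollary}

\subsection{Idea of the proof and organisation of the paper}
Move the ball $B(y,\delta(y))$ along a curve. If the excess increases by $dE$, the sphere advances by at most $\delta\,dE$, and its mean curvature is $(n-1)/\delta$. As in inverse mean curvature flow \cite{HI01}, the region swept out along all curves of excess at most $a$ should thus have perimeter at most $Ce^{(n-1)a}$. This falls just short of \eqref{eq:packing}.

In Section~\ref{sec:excess} we replace each curve by a chain of balls with step $\tau$ and pass from one ball to the next through caps that are flattened at their tips. Flattening gains a factor $1-c\tau$ in the exponent, while a randomly shifted discretization loses only a factor $1+C\tau^2$. The unflattened caps are those of Bishop's medial axis flow \cite{Bis10}.

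In Section~\ref{sec:jones} we identify the Jones points with the endpoints of curves of bounded excess and prove Theorem~\ref{thm:growth}. Section~\ref{sec:planar} proves Theorem~\ref{thm:main}. There a Patterson--Sullivan construction \cite{Sul79} gives a measure on the circle. Its distribution function induces the rough isometry, as in \cite{BS00}, and \eqref{eq:tail} relates its density to $|\varphi'|$. Section~\ref{sec:examples} proves Corollary~\ref{cor:examples}.

\section{The excess estimate}\label{sec:excess}

In this section, $c$ and $C$ denote positive constants depending only on $n$. The excess satisfies the triangle inequality and is additive along geodesics. Hence, if $E(x,z)\leq a$ and $y$ lies on a geodesic from $x$ to $z$, then
\begin{equation}\label{eq:john}
\delta(y)\geq\delta(z)e^{k(y,z)-a}.
\end{equation}
Also $\delta(y')\leq\delta(y)e^{a-k(y,y')}$ for $y'$ between $y$ and $z$. Integrating gives
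\begin{equation}\label{eq:length}
\text{the subarc from $y$ to $z$ has Euclidean length at most }e^a\delta(y).
\end{equation}

Let $B=B(x,r)$ and $B'=B(x',r')$ be open balls such that $d=|x-x'|$ satisfies $|r-r'|<d<r+r'$. Put
\[
\lambda=\log\frac{r+r'+d}{r+r'-d},\qquad \kappa=\lambda+\log\frac{r'}r.
\]
If $\lambda\leq1$, we call $(B,B')$ a \emph{step}, with \emph{lens} $L=B'\setminus\overline B$ and \emph{rim} $\partial B\cap\partial B'$.

\begin{lemma}\label{lem:lens}
There is $c_1=c_1(n)>0$ such that every step admits a number $T\leq(n-1)(1-c_1\lambda)\kappa$ and a smooth function $v:L\to(0,T)$ with
\begin{equation}\label{eq:barrier}
\Div\frac{\nabla v}{|\nabla v|}\leq|\nabla v|,\qquad|\nabla v|\geq\frac c{r'}.
\end{equation}
The level sets of $v$ are convex caps bounded by the rim, and they move from $\partial B\cap B'$ to $\partial B'\setminus\overline B$ as the level runs from $0$ to $T$. Their outer normal $X=\nabla v/|\nabla v|$ has bounded divergence and extends smoothly to $\overline L$ minus the rim.
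\end{lemma}

\begin{proof}
Put $\mathbf e=(x'-x)/d$. Consider the balls $B(x_s,r_s)$ whose boundaries contain the rim, parametrized by $x_0=x$ and $\dot x_s=r_s\mathbf e$. Let $\theta_s\in(0,\pi)$ be the angle between $\mathbf e$ and a vector from $x_s$ to the rim. Then $\dot r_s=-r_s\cos\theta_s$. Since $r_s\sin\theta_s$ is constant, $\dot\theta_s=\sin\theta_s$, so $\log\tan(\theta_s/2)$ increases at unit rate. The half-angle formulas in the triangle with sides $r,r',d$ show that $B'$ is reached at $s=\lambda$. With $q_s=1-\cos\theta_s$, we have $0<\dot q_s\leq2q_s$, and so
\begin{equation}\label{eq:pencil}
\kappa=\int_0^\lambda q_s\,ds,\qquad q_0\leq q_s\leq e^2q_0,\qquad r/e\leq r_s\leq er.
\end{equation}

Fix a smooth function $\chi$ with $\chi(w)=w$ for $w\leq1/8$ and $\chi(w)=0$ for $w\geq1/2$. Let $\psi(s)=\varepsilon s(\lambda-s)/\lambda$, where $\varepsilon>0$ is a small absolute constant. Thus $0\leq\psi\leq\varepsilon$ and $|\dot\psi|\leq\varepsilon$. For a unit vector $\nu$, put $\zeta=1-\nu\cdot\mathbf e$ and
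\[
p_s(\nu)=x_s\cdot\nu+r_s+\psi(s)\,r f(\nu),\qquad f=q_0\chi(\zeta/q_0).
\]
On the unit sphere, $\Hess\zeta=(1-\zeta)I$ and $|\nabla\zeta|^2\leq2\zeta$. Therefore
\[
\Hess f+fI=q_0^{-1}\chi''\,\nabla\zeta\otimes\nabla\zeta+\bigl((1-\zeta)\chi'+q_0\chi\bigr)I
\]
is bounded by an absolute constant, and equals $I$ where $\zeta\leq q_0/8$. It follows that $p_s$ is the support function of a smooth strictly convex body $K_s$. Its principal radii are at least $(1-C\varepsilon)r_s$ everywhere, and at least $(1+\psi/3)r_s$ where $\zeta\leq q_0/8$. Moreover, $K_0=\overline B$, $K_\lambda=\overline{B'}$, and the rim is the part of $\partial K_s$ where $\zeta=q_s$.

The normal speed of $\partial K_s$ is
\[
w=\dot p_s=r_s(q_s-\zeta)+\dot\psi\,rq_0\chi(\zeta/q_0).
\]
For small $\varepsilon$, \eqref{eq:pencil} shows that $0<w\leq r_sq_s$ on the cap $\{\zeta<q_s\}$, and that $w\leq(1-c)r_sq_s$ where $\zeta\geq q_0/8$, with $c$ independent of $\varepsilon$. Treating the regions $\zeta\leq q_0/8$ and $\zeta\geq q_0/8$ separately, we find that the mean curvature $H$ of the cap satisfies
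\begin{equation}\label{eq:Hw}
Hw\leq(n-1)q_s\bigl(1-\psi(s)/4\bigr).
\end{equation}

The convex hull of the cap has support function $p_s$ where $\zeta\leq q_s$. Elsewhere its support function is that of the flat disc spanned by the rim. These hulls therefore increase continuously, and the open caps with $0<s<\lambda$ are disjoint and fill $L$. Since $w>0$, the parameter $s$ is a smooth function on $L$, with gradient $\nu/w$. Define
\[
v=(n-1)\int_0^sq_\sigma\bigl(1-\psi(\sigma)/4\bigr)\,d\sigma,
\]
and let $T$ be the value of this expression at $s=\lambda$. Then \eqref{eq:barrier} follows from \eqref{eq:Hw} and $w\leq r_sq_s$. Finally, \eqref{eq:pencil} gives
\[
\int_0^\lambda q_s\psi(s)\,ds\geq\frac{\varepsilon q_0\lambda^2}6\geq\frac{\varepsilon\lambda\kappa}{6e^2},
\]
which is the required bound for $T$.
\end{proof}

A \emph{chain} is a finite sequence of balls in which consecutive balls form steps. Its \emph{cost} is the sum of the corresponding numbers $T$.

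Consider finitely many chains starting from one ball $B_0$. List all their steps as $(B_j,B_j')$, $j\geq1$, with associated $L_j,v_j,T_j,X_j$. Let $a_j$ be the cost of the part of the relevant chain that precedes the step, and put
\[
u_j=a_j+v_j,\qquad W=\bigcup_jL_j\setminus\overline{B_0},\qquad u(y)=\min\{u_j(y):y\in L_j\}\quad(y\in W).
\]
The function $u$ is locally Lipschitz on the open set $O=W\setminus\bigcup_j\partial L_j$, which has full measure in $W$. Almost everywhere, $\nabla u=\nabla u_j$ for every $j$ attaining the minimum.

\begin{lemma}\label{lem:perimeter}
If every chain has cost at most $a$, then $\int_W|\nabla u|\,dy\leq e^a\Ha^{n-1}(\partial B_0)$.
\end{lemma}

\begin{proof}
We use standard facts on sets of finite perimeter \cite{Mag12}, and we ignore Lebesgue null sets. Put
\[
U_t=B_0\cup\{u<t\},\qquad P(t)=\Per(U_t),\qquad G_j(t)=B_j\cup\{u_j<t\}.
\]
Induction along each chain gives $B_j\subset U_{a_j}$. Hence $U_t$ is the union of $B_0$ and the sets $G_j(t)$ with $a_j<t$. Each $G_j(t)$ is a union of two convex sets, so $P$ is bounded.

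Take a partition $0=t_0<\dots<t_N=t$ of mesh at most $h$ that contains all the numbers $a_j$ and $a_j+T_j$ lying in $(0,t)$. We pass from $U_{t_i}$ to $U_{t_{i+1}}$ by adding, one at a time, the sets $G_j(t_{i+1})$ with $a_j\leq t_i<a_j+T_j$. Let $U$ be the current set and $A=G_j(t_{i+1})\setminus U$. Then $A\subset L_j$, and $u_j\leq u+h$ on $A$. Since $A$ and $U$ are disjoint,
\[
\Per(U\cup A)-\Per(U)=\Ha^{n-1}(\partial^*A\setminus\partial^*U)-\Ha^{n-1}(\partial^*A\cap\partial^*U).
\]
At $\Ha^{n-1}$-almost every point of $\partial^*A\setminus\partial^*U$, the set $U$ has density zero. Such a point is not in $\overline{B_j}$. It therefore lies on the cap bounding $G_j(t_{i+1})$, and the outer normal of $A$ there is $X_j$. Since $|X_j|=1$, the Gauss--Green formula and \eqref{eq:barrier} give
\[
\Per(U\cup A)-\Per(U)\leq\int_A\Div X_j\leq\int_A|\nabla u_j|.
\]
Here the rim is removed by a cutoff, which is possible because it has codimension two and $X_j$ is bounded. Summing over all the sets $A$, we obtain
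\[
P(t)\leq P(0)+\int_{\{u<t\}}\max\{|\nabla u_j(y)|:y\in L_j,\ u_j(y)\leq u(y)+h\}\,dy.
\]
Each $|\nabla u_j|$ is integrable by the coarea formula. Letting $h\to0$ and applying the coarea formula in $O$, we get
\[
P(t)-P(0)\leq\int_{\{u<t\}}|\nabla u|=\int_0^t\Per(U_s;O)\,ds\leq\int_0^tP(s)\,ds.
\]
Gronwall's inequality gives $P(t)\leq P(0)e^t$. Since $u<a$ on $W$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:chain}
There is $\gamma_0=\gamma_0(n)\in(0,n-1)$ with the following property. Let $\varrho:\Omega\to(0,\infty)$ have Lipschitz constant less than $1$, let $\sigma$ be a rectifiable curve in $\Omega$ from $x$ to $z$, and put
\[
\mathcal E=\int_\sigma\frac{|dy|}{\varrho(y)}+\log\frac{\varrho(z)}{\varrho(x)}.
\]
Then there is a chain of balls $B(y,\varrho(y))$, $y\in\sigma$, from $B(x,\varrho(x))$ to $B(z,\varrho(z))$, of cost at most $\gamma_0\mathcal E+C$.
\end{lemma}

\begin{proof}
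Parametrize $\sigma$ by the length element $|dy|/\varrho$. The function $f=1+(\log\varrho\circ\sigma)'$ takes values in $[0,2]$ and has integral $\mathcal E$. Fix a small $\tau>0$ and cut the parameter interval at the points of $\omega+\tau\mathbb Z$. Use the balls centred at the endpoints of the pieces, omitting immediate repetitions.

Consider a piece of full length, shifted to $[0,\tau]$, and put
\[
A=\int_0^\tau f,\qquad w(s)=\int_0^sf-\frac A2,\qquad M=\int_0^\tau w=\int_0^\tau\Bigl(\frac\tau2-s\Bigr)f(s)\,ds.
\]
Then $|w|\leq A/2\leq\tau$ and $|M|\leq\tau A/2$. We have $\varrho(\sigma(s))=re^{-s+A/2+w(s)}$, $r'=re^{A-\tau}$ and $d\leq\int_0^\tau\varrho(\sigma(s))\,ds$. Consequently,
\[
\tanh\frac\lambda2=\frac d{r+r'}\leq\frac{\int_0^\tau e^{\tau/2-s+w(s)}\,ds}{2\cosh((\tau-A)/2)}=\tanh\frac\tau2+\frac M2+O(\tau^2A).
\]
For small $\tau$, the two balls therefore form a step, and
\[
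\kappa=\lambda-\tau+A\leq A+M+C\tau^2A.
\]
If $\lambda\geq\tau/2$, Lemma~\ref{lem:lens} gives
\begin{equation}\label{eq:stepcost}
T\leq(n-1)(1-c_1\tau/2)(A+M+C\tau^2A).
\end{equation}
If $\lambda<\tau/2$, then $\kappa\leq A-\tau/2\leq3A/4$, and \eqref{eq:stepcost} holds again for small $\tau$. The at most two shorter pieces also give steps, of bounded cost.

For uniformly distributed $\omega\in[0,\tau)$, the position of any given parameter within its interval of the grid is uniformly distributed. Hence the mean of $\sum M$ over the full pieces is $O(\tau^2)$, the error coming from the end pieces. Choose $\omega$ with $\sum M\leq C$. Then choose $\tau$ so that
\[
\gamma_0=(n-1)(1-c_1\tau/2)(1+C\tau^2)<n-1,
\]
and sum \eqref{eq:stepcost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
We may assume that $\delta(x)=1$. Let $Z$ be a maximal $t$-separated subset of the set in \eqref{eq:packing}. It is finite, and it suffices to prove $\#Z\leq Ce^{\gamma a}t^{1-n}$. Fix $\eta\in(0,1/4)$ with $\gamma:=(1+2\eta)\gamma_0<n-1$, and define the $1$-Lipschitz function
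\[
\varrho=\delta-\eta\min\{\delta,t\}.
\]

For $z\in Z$, follow a geodesic from $x$ to $z$. Then continue straight towards a nearest boundary point of $z$, stopping at the point $z'$ with $\delta(z')=\eta t/2$. The straight part adds no excess and has quasihyperbolic length at most $\log(4/\eta)$. By \eqref{eq:john}, the integral of $\min\{1,t/\delta\}$ over the geodesic, with respect to quasihyperbolic length, is at most $a+1$. Since $\delta/\varrho\leq1+2\eta\min\{1,t/\delta\}$, the whole curve has
\[
\mathcal E\leq(1+2\eta)a+C.
\]
There are only finitely many curves. We may therefore multiply $\varrho$ by a constant in $(1/2,1)$ so close to $1$ that this bound is retained. Lemma~\ref{lem:chain} now gives chains of cost at most $\gamma a+C$, all starting from a ball $B_0$ of radius at most $1$. By Lemma~\ref{lem:perimeter},
\[
\int_W|\nabla u|\leq Ce^{\gamma a}.
\]

The balls $D_z=B(z',\eta t/8)$ have bounded overlap, because $|z-z'|\leq2t$. Each lies in the last ball of its chain, and $\delta<\eta t$ on it. On the other hand, if $\delta(y)\geq t$, then $\delta>\eta t$ on $B(y,\varrho(y))$. Thus every lens meeting $D_z$ belongs to a step with $r'<t$. By \eqref{eq:barrier}, $|\nabla u|\geq c/t$ almost everywhere on $D_z\setminus B_0$. Hence
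\[
t^n\,\#Z\leq Cte^{\gamma a}+C\Bigl|B_0\cap\bigcup_zD_z\Bigr|.
\]
The last term vanishes if $t\leq1$ and is at most $Ct$ if $t>1$. This proves \eqref{eq:packing}.

If $z\in B_k(x,R)$ and $b\leq E(x,z)\leq b+1$, then $\delta(z)\geq e^{b-R}$. Summing \eqref{eq:packing} over $t=2^ie^{b-R}$, $i\geq0$, shows that these points have volume at most $Ce^{\gamma b+(n-1)(R-b)}$. Summing over $b=a,a+1,\dots$ gives \eqref{eq:tail}.
\end{proof}

Taking $a=0$ in \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:upper}
V(x,R)\leq Ce^{(n-1)R}.
\end{equation}
Also $V(x,1/2)\geq c$. Hence, for $R\geq1$, the volume $V(x,R)$ is comparable to the largest cardinality of a $1$-separated subset of $B_k(x,R)$. Changing the separation constant changes this cardinality by a bounded factor. It follows that
\begin{equation}\label{eq:invariance}
(\Omega,k)\text{ roughly isometric to }\Hy^n\ \Longrightarrow\ \inf_{x\in\Omega,\ R\geq1}e^{-(n-1)R}V(x,R)>0.
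\end{equation}

\section{Jones points and volume growth}\label{sec:jones}

\begin{lemma}\label{lem:descent}
There are absolute constants $\varepsilon_0>0$ and $C$ with the following property. Let $\xi\in\partial\Omega$, suppose that \eqref{eq:halfball} holds for $i\leq j\leq m$, and assume that
\[
\sum_{j=i}^mb_j^2+\sum_{j=i+1}^m|\nu_j-\nu_{j-1}|^2\leq\varepsilon_0^2.
\]
Then the points $p_j=\xi+s_j\nu_j/2$ satisfy $\delta(p_j)\geq s_j/4$, and $k(p_i,p_m)\leq(m-i)\log2+C$.
\end{lemma}

\begin{proof}
Normalize so that $\xi=0$ and $i=0$. For small $\varepsilon_0$, the inclusion $B_j^+\subset\Omega$ gives $\delta(p_j)\geq s_j/4$ and $k(p_j,p_{j+1})\leq C$. We may thus assume $m\geq26$. Put $\beta_0=b_0$, $\beta_j=b_j+|\nu_j-\nu_{j-1}|$ for $j\geq1$, and
\[
\theta_j=4\cdot2^{-j/2}+\sum_{l=0}^j2^{-(j-l)/2}\beta_l,\qquad\rho_j=\frac{s_j}{\theta_j},\qquad x_j=\rho_j\nu_j.
\]
Then $\sum\theta_j^2\leq C$, $\rho_j\leq1/4$ and $\rho_{j+1}\leq\rho_j/\sqrt2$. Also $\theta_j\leq1/100$ for $j\geq20$. We claim that
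\begin{equation}\label{eq:power}
|y|^2-2x_j\cdot y\geq-108s_j^2\quad(y\notin\Omega).
\end{equation}
This is clear if $|y|\geq2\rho_j$. Otherwise let $l\leq j$ be the largest index with $|y|<s_l$, and put $Y=2^{(j-l)/2}$. Since $y\notin B_l^+$,
\[
y\cdot\nu_j\leq s_l(\beta_l+\dots+\beta_j)\leq s_lY\theta_j,\qquad\text{so}\qquad2x_j\cdot y\leq2Y^3s_j^2.
\]
If $l=j$, this proves \eqref{eq:power}. If $l<j$, use $|y|^2\geq Y^4s_j^2/4$ and $Y^4/4-2Y^3\geq-108$.

The left side of \eqref{eq:power} is affine in $x_j$. Therefore
\begin{equation}\label{eq:segment}
\dist(x,\R^n\setminus\Omega)^2\geq|x|^2-108s_j^2
\end{equation}
for $x\in[x_j,x_{j+1}]$, and also for $x\in[0,x_m]$ with $j=m$.

Let $20\leq j<m$, $x=(1-t)x_j+tx_{j+1}$ and $\rho=(1-t)\rho_j+t\rho_{j+1}$. Since $\alpha=|\nu_j-\nu_{j+1}|\leq\theta_{j+1}$,
\[
|x|^2=\rho^2-t(1-t)\rho_j\rho_{j+1}\alpha^2\geq\rho^2-\theta_{j+1}^2\rho\rho_{j+1}.
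\]
As $s_j=2\theta_{j+1}\rho_{j+1}$, \eqref{eq:segment} shows that the segment lies in $\Omega$ and that
\[
\delta(x)^2\geq\rho^2\bigl(1-433\,\theta_{j+1}^2\rho_{j+1}/\rho\bigr).
\]
Moreover, $|x_j-x_{j+1}|^2=(\rho_j-\rho_{j+1})^2+\rho_j\rho_{j+1}\alpha^2$, so $|dx|\leq(1+C\theta_{j+1}^2\rho_{j+1}/\rho)\,|d\rho|$. Integration gives
\[
k(x_j,x_{j+1})\leq\log(\rho_j/\rho_{j+1})+C\theta_{j+1}^2.
\]
In the same way, \eqref{eq:segment} gives $k(x_m,32s_m\nu_m)\leq\log(\rho_m/s_m)+C$. The point $32s_m\nu_m$ is at bounded distance from $p_{m-6}=32s_m\nu_{m-6}$, and hence from $p_m$. Finally, $100s_{20}\leq\rho_{20}\leq1/4$, so $B_0^+\subset\Omega$ gives $k(p_0,x_{20})\leq C$ if $\varepsilon_0$ is small. Adding these estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:ray}
A geodesic ray from $x$ on which $E(x,\cdot)\leq A$ converges to a Jones point.
\end{lemma}

\begin{proof}
By \eqref{eq:length}, the ray has finite Euclidean length $t_*$ and converges to some $\xi\in\partial\Omega$. Let $y(t)$ be its point at arclength $t$ from $\xi$. Then $e^{-A}t\leq\delta(y(t))\leq t$, and $D(t)=t-\delta(y(t))$ is nondecreasing. Furthermore,
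\[
\int_t^{t_*}\frac{D(s)}{s^2}\,ds\leq\int_t^{t_*}\Bigl(\frac1{\delta(y(s))}-\frac1s\Bigr)ds=k(x,y(t))-\log\frac{t_*}t\leq2A.
\]
Hence the numbers $\varepsilon_i=D(s_i)/s_i+s_i$, defined for large $i$, are summable, and $s_i\varepsilon_i$ decreases.

Put $y_i=y(s_i)$ and $n_i=(y_i-\xi)/|y_i-\xi|$. We have
\[
(1-\varepsilon_i)s_i\leq\delta(y_i)\leq|y_i-\xi|\leq s_i,\qquad|y_i-y_{i+1}|\leq s_i/2.
\]
The law of cosines gives $|n_i-n_{i+1}|^2\leq C\varepsilon_i$. If $w\in B(\xi,s)\setminus\Omega$, expanding $|w-y_i|^2\geq\delta(y_i)^2$ gives, for large $i$,
\begin{equation}\label{eq:onesided}
(w-\xi)\cdot n_i\leq s^2/s_i+2\varepsilon_is_i.
\end{equation}

The numbers $\omega_i=s_i\sqrt{\varepsilon_i}$ satisfy $0<\omega_{i+1}\leq\omega_i/\sqrt2$. For large $j$, let $i(j)$ be the least index with $\omega_i\leq s_j$, and put
\[
\nu_j=n_{i(j)},\qquad b_j=3s_j/s_{i(j)}.
\]
Then \eqref{eq:onesided} implies \eqref{eq:halfball}. All $j$ with $i(j)=i$ satisfy $s_j<\omega_{i-1}$, so together they contribute at most $C\varepsilon_{i-1}$ to $\sum b_j^2$. Also $i(j)\leq i(j+1)\leq i(j)+2$, so $\sum|\nu_{j+1}-\nu_j|^2\leq C\sum\varepsilon_i<\infty$.
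\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Suppose that $\Ha^{n-1}(J(\Omega))>0$. By Lemma~\ref{lem:descent} and countable subadditivity, there are a number $A$ and a set $F\subset J(\Omega)$ of positive Hausdorff content with the following property. For $\xi\in F$ and $j\geq A$, the point $p_j=p_j(\xi)$ satisfies
\[
|p_j-\xi|=s_j/2,\qquad\delta(p_j)\geq s_j/4,\qquad k(x,p_j)\leq j\log2+A.
\]
The set $F$ contains at least $c2^{j(n-1)}$ points that are $2s_j$-separated, with $c>0$ independent of $j$. The corresponding balls $B(p_j,s_j/8)$ are disjoint, have quasihyperbolic volume bounded below, and lie in $B_k(x,j\log2+A+1)$. Together with \eqref{eq:upper}, this proves (1).

For (2), normalize $\delta(x)=1$ and suppose that $V(x,R_l)\geq ce^{(n-1)R_l}$ for some $c>0$ and $R_l\to\infty$. Put $t_l=e^{-R_l}$, so that $\delta\geq t_l$ on $B_k(x,R_l)$. By \eqref{eq:tail}, we can choose $A$ so that the points of this ball with $E(x,\cdot)>A$ have volume at most $(c/2)t_l^{1-n}$. By \eqref{eq:packing}, we can then choose $K$ so that the remaining points with $\delta>Kt_l$ have volume at most $(c/4)t_l^{1-n}$. Let
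\[
Z_l=\{z:E(x,z)\leq A,\ t_l\leq\delta(z)\leq Kt_l\},\qquad\mu_l=t_l^{n-1}\vol|_{Z_l}.
\]
The masses of the $\mu_l$ are bounded above by \eqref{eq:packing} and below by $c/4$. Their supports are uniformly bounded by \eqref{eq:length}. Thus a subsequence converges weakly to a measure $\mu\neq0$.

Let $Kt_l<s<1$ and $z\in Z_l\cap B(w,s)$. A geodesic from $x$ to $z$ contains a point $y$ with $\delta(y)=s$. It satisfies $E(y,z)\leq A$ and $|y-w|\leq(1+e^A)s$. All such points $y$ are covered by $C(n,A)$ balls $B(y_i,s/2)$ with $\delta(y_i)=s$, and $E(y_i,z)\leq A+1$ for the appropriate $i$. Applying \eqref{eq:packing} at each $y_i$ gives $\mu_l(B(w,s))\leq C's^{n-1}$, with $C'$ independent of $l,w,s$. The same bound holds for $\mu$, so its support has positive $\Ha^{n-1}$-measure.

Every point $\xi$ of the support is a limit of points $z_l\in Z_l$. Along a subsequence, the geodesics from $x$ to $z_l$ converge to a ray on which $E(x,\cdot)\leq A$. By \eqref{eq:length}, this ray ends at $\xi$. Lemma~\ref{lem:ray} gives $\xi\in J(\Omega)$, and hence $\Ha^{n-1}(J(\Omega))>0$. This proves the first assertion of (2), and the second follows from \eqref{eq:invariance}.
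\end{proof}

\section{The planar classification}\label{sec:planar}

We prove the implications $(1)\Rightarrow(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)\Rightarrow(2)$ in Theorem~\ref{thm:main}. Constants may now depend on the constants in the condition assumed.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
The number of ends of a proper geodesic space is a quasi-isometry invariant \cite[I.8.29]{BH99}. Hence $\Omega$ has one end, that is, its complement in the Riemann sphere is connected. The volume bound is \eqref{eq:invariance}.
\end{proof}

\subsection{A measure on the circle}
Assume (2) and normalize $\delta(\varphi(0))=1$. Transfer $k$, $E$ and $\vol$ to $\D$ by $\varphi$. Then $k$ is $2$-bi-Lipschitz to the hyperbolic distance. By the stability of quasigeodesics \cite[III.H.1.7]{BH99}, whenever $w$ is at bounded distance from the hyperbolic segment $[z,z']$,
\begin{equation}\label{eq:morse}
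k(z,z')=k(z,w)+k(w,z')+O(1).
\end{equation}
The same relation then holds for $E$.

Normalize arclength by $|\T|=1$. For a closed arc $I$ with midpoint $\zeta_I$, put
\[
z_I=(1-|I|)\zeta_I,\qquad r(I)=k(0,z_I),\qquad Q(I)=\{\rho\zeta:\zeta\in I,\ 1-|I|\leq\rho\leq1\}.
\]
The concentric arc of length $\min\{t|I|,1\}$ is denoted by $tI$.

\begin{lemma}\label{lem:measure}
There is a measure $\mu$ on $\T$ such that
\begin{equation}\label{eq:regular}
\mu(I)\asymp e^{-r(I)}\quad\text{for every arc }I.
\end{equation}
Moreover, if $\mathcal S$ is a family of nonoverlapping arcs $J\subset I$ with $E(z_I,z_J)\geq A$, then
\begin{equation}\label{eq:stopping}
\sum_{J\in\mathcal S}\mu(J)\leq Ce^{-(1-\gamma)A}\mu(I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_R=e^{-R}\vol|_{B_k(0,R)}$. By \eqref{eq:upper}, these measures have a weak limit $\mu$ on $\overline\D$ along some sequence $R\to\infty$, and $\mu$ is supported on $\T$.

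For $z\in Q(3I)\cap\D$, the segment $[0,z]$ passes at bounded distance from $z_I$. By \eqref{eq:morse} and \eqref{eq:upper},
\[
\mu_R(Q(3I))\leq e^{-R}V(z_I,R-r(I)+C)\leq Ce^{-r(I)}.
\]
This gives the upper bound in \eqref{eq:regular}.

For the lower bound we may assume $|I|\leq1/10$. Choose $w\in[z_I,\zeta_I)$ with $k(z_I,w)=\Lambda$, a large constant. If $z\notin Q(\frac12I)$, then $[w,z]$ passes within an absolute distance of $z_I$, and so $k(z_I,z)\leq k(w,z)-\Lambda+C$. Therefore
\[
\vol\bigl(B_k(w,\rho)\setminus Q(\tfrac12I)\bigr)\leq Ce^{\rho-\Lambda}.
\]
For large $\Lambda$, this is at most half of the lower bound for $V(w,\rho)$ in (2). Taking $\rho=R-r(I)-\Lambda$, we obtain
\begin{equation}\label{eq:box}
\mu_R\bigl(Q(\tfrac12I)\bigr)\geq ce^{-r(I)}\quad\text{for all large }R.
\end{equation}
The box is closed, so \eqref{eq:regular} follows.

In proving \eqref{eq:stopping}, we may assume that $\mathcal S$ is finite and $A$ is large, so that $|J|\leq1/10$ for $J\in\mathcal S$. The boxes $Q(\frac12J)$ are disjoint. By \eqref{eq:morse}, each of their points $z\in B_k(0,R)$ satisfies
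\[
E(z_I,z)\geq A-C,\qquad k(z_I,z)\leq R-r(I)+C.
\]
Now \eqref{eq:stopping} follows from \eqref{eq:tail} applied at $z_I$, together with \eqref{eq:box} and \eqref{eq:regular}.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
By \eqref{eq:regular}, $\mu$ is doubling, has no atoms and has full support. Let $g$ be a homeomorphism of $\T$ with $|g(I)|=\mu(I)/\mu(\T)$ for all arcs $I$. The formula $F(z_I)=z_{g(I)}$ defines a bijection of $\D$.

Let $I\vee J$ be a shortest arc containing $I\cup J$. The point $z_{I\vee J}$ is at bounded distance from all three sides of the hyperbolic triangle with vertices $0,z_I,z_J$. By \eqref{eq:morse} and \eqref{eq:regular},
\[
k(z_I,z_J)=r(I)+r(J)-2r(I\vee J)+O(1)=\log\frac{\mu(I\vee J)^2}{\mu(I)\mu(J)}+O(1).
\]
Likewise, the hyperbolic distance between $F(z_I)$ and $F(z_J)$ is
\[
\log\frac{|g(I)\vee g(J)|^2}{|g(I)|\,|g(J)|}+O(1).
\]
Any arc $K$ containing $I\cup J$ satisfies $I\vee J\subset3K$. By doubling, $|g(I)\vee g(J)|\asymp\mu(I\vee J)$. Hence $F$ is a rough isometry onto $\Hy^2$.
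\end{proof}

\subsection{From volume growth to BMOA}
The argument combines \eqref{eq:stopping} with two standard devices: the geometric mean criterion for $A_\infty$ weights, and the John--Nirenberg iteration.

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $u=\log|\varphi'|$. By Koebe's theorem and \eqref{eq:regular},
\begin{equation}\label{eq:koebe}
u(z_J)=\log\frac{\mu(J)}{|J|}+E(0,z_J)+O(1).
\end{equation}
Fix $\rho<1$, and let $u_J$ be the mean of $u(\rho\,\cdot)$ over $J$. The function $\log\varphi'$ has Bloch norm at most $6$. Cauchy's theorem on $Q(J)\cap\{|z|\leq\rho\}$ therefore gives the usual estimate $u_J=u(z_J)+O(1)$ for $|J|\geq1-\rho$; see \cite{Mak90}. All constants below are independent of $\rho$.

Fix an arc $I$ with $|I|\geq1-\rho$. We consider only its dyadic subarcs $J$ with $|J|\geq1-\rho$, and we call the shortest of them \emph{final}. Put
\[
f_J=\frac{\mu(J)/|J|}{\mu(I)/|I|}.
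\]
By \eqref{eq:koebe} and \eqref{eq:morse},
\[
u_J-u_I=\log f_J+E(z_I,z_J)+O(1).
\]
By \eqref{eq:stopping}, we can fix $A$ so that the maximal arcs with $E(z_I,z_J)>A$ have total measure at most $\mu(I)/4$. Let $\mathcal T$ be the tree obtained by deleting their proper descendants. On $\mathcal T$ we have $0\leq E(z_I,z_J)\leq A+C$, and hence
\begin{equation}\label{eq:tree}
|u_J-u_I-\log f_J|\leq C_1\quad(J\in\mathcal T).
\end{equation}

Let $J\in\mathcal T$. Partition $J$ into the maximal subarcs $J'\in\mathcal T$ with $f_{J'}>2f_J$ and the leaves of $\mathcal T$ not contained in these. Let $p\leq1/2$ be the proportion of $|J|$ taken by arcs of the first kind. Let $\alpha$ be the proportion of $\mu(J)$ taken by arcs of the second kind. Since $\sum|J'|u_{J'}=|J|u_J$, \eqref{eq:tree} and Jensen's inequality give
\[
-2C_1\leq\sum_{J'}\frac{|J'|}{|J|}\log\frac{f_{J'}}{f_J}\leq p\log\frac1p+(1-p)\log\frac\alpha{1-p}\leq1+\frac12\log\alpha.
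\]
Thus $\alpha\geq\alpha_0$ for a constant $\alpha_0>0$. Arcs of the first kind satisfy $f_{J'}\leq4f_J$ by maximality. Iterating, we see that the maximal arcs of $\mathcal T$ with $f_J>4^N$ have total measure at most $(1-\alpha_0)^N\mu(I)$. Fix $N$ so that this is at most $\mu(I)/4$. The maximal arcs with $f_J<1/4$ also have total measure at most $\mu(I)/4$.

Consider the final arcs which, along with all their ancestors, satisfy $E(z_I,z_J)\leq A$ and $1/4\leq f_J\leq4^N$. They have total measure at least $\mu(I)/4$, and hence total length at least $4^{-N-1}|I|$. By \eqref{eq:tree}, they and their ancestors satisfy $|u_J-u_I|\leq C_2$. It follows that the maximal arcs with $|u_J-u_I|>C_2$ have total length at most $(1-4^{-N-1})|I|$. For each of these, $|u_J-u_I|\leq C_2+C$.

The oscillation of $u(\rho\,\cdot)$ is bounded on arcs of length at most $2(1-\rho)$. Since $I$ was arbitrary, the finite number $b_\rho=\|u(\rho\,\cdot)\|_{\mathrm{BMO}}$ satisfies
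\[
b_\rho\leq C+(1-4^{-N-1})b_\rho.
\]
So $\sup_\rho b_\rho<\infty$. Conjugation is bounded on $\mathrm{BMO}$, and therefore $\log\varphi'\in\mathrm{BMOA}$.
\end{proof}

\subsection{From BMOA to volume growth}
For a curve $\Gamma$ and $\xi\in\Gamma$, let $\beta_j(\xi)$ be the least $\beta$ such that $\Gamma\cap B(\xi,s_j)$ lies within distance $\beta s_j$ of a line through $\xi$. We use the travelling salesman theorem of Jones \cite{Jon90} in the following form.

\begin{Thm}[Jones]\label{thm:TSP}
If $\Gamma$ is an $M$-chord-arc curve, then
\[
\int_\Gamma\sum_{j\geq0}\beta_j(\xi)^2\,d\Ha^1(\xi)\leq C(M)\Ha^1(\Gamma).
\]
\end{Thm}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Fix $x\in\Omega$, normalize $\delta_\Omega(x)=1$, and take $D$ from Theorem~\ref{thm:BJ}. Constants depend only on $M$. By Theorem~\ref{thm:TSP}, there is a set $F\subset\partial D\cap\partial\Omega$ with $\Ha^1(F)\geq1/(2M)$ on which $\sum_j\beta_j^2\leq C$.

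Fix $\xi\in F$. Since $D$ is a quasidisc, both $D$ and its exterior contain a disc of radius $cs_j$ inside $B(\xi,s_j)$, for every $j\geq0$. Choose $p_j\in D\cap B(\xi,s_j)$ with $\delta_D(p_j)\geq cs_j$. A quasidisc is a uniform domain, so by \cite{GO79} any two such points with equal or consecutive indices are at bounded $k_D$-distance. Also $k_D(x,p_0)\leq C$.

If $\beta_j(\xi)$ is small, removing the corresponding closed strip from $B(\xi,s_j)$ leaves two components. One lies in $D$ and the other in its exterior. Let $\nu_j$ be the unit normal of the strip pointing to the first. Then \eqref{eq:halfball} holds for $D$ with $b_j=\beta_j$. If $\beta_{j+1}$ is also small, then
\[
|\nu_{j+1}-\nu_j|\leq C(\beta_j+\beta_{j+1}).
\]
Indeed, $\partial D$ contains a point of $B(\xi,s_{j+1})$ at distance at least $cs_j$ from $\xi$, which controls the angle between the two lines. The two normals point to the same side because both point into $D$.

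Since $\sum\beta_j^2\leq C$, any range $\{0,\dots,m\}$ splits into boundedly many intervals, each of which is a single index or satisfies the hypothesis of Lemma~\ref{lem:descent}. Applying that lemma on each interval of the second kind, we get
\[
k_\Omega(x,p_m)\leq k_D(x,p_m)\leq m\log2+C\quad(m\geq0).
\]
As $\partial D$ is chord-arc, $F$ contains at least $c2^m$ points that are $4s_m$-separated. The corresponding discs $B(p_m,cs_m/2)$ are disjoint, and $\delta_\Omega\leq2s_m$ on them. Hence $V(x,m\log2+C)\geq c2^m$ for all $m\geq0$. Together with $V(x,1)\geq c$, this proves (2) and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Consequences and examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}(1) and (2)]
Chord-arc domains satisfy $\log\varphi'\in\mathrm{BMOA}$; see \cite[Chapter~VII]{GM05}. A sector or spiral sector has, up to a similarity, the Riemann map $\varphi(z)=((1+z)/(1-z))^\omega$ for some $\omega\in\C\setminus\{0\}$. Then $\log\varphi'$ is a linear combination of $1$, $\log(1+z)$ and $\log(1-z)$, all of which lie in $\mathrm{BMOA}$. So (1) follows from Theorem~\ref{thm:main}. In (2), the subdomains of Theorem~\ref{thm:BJ} cannot exist, so condition (3) of Theorem~\ref{thm:main} fails.
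\end{proof}

The failure of square summability of $L^\infty$ $\beta$-numbers on higher-dimensional Lipschitz graphs goes back to Jones and Fang \cite{Fan90}. We need a one-sided $C^1$ version.

\begin{proof}[Proof of Corollary~\ref{cor:examples}(3)]
Put $d=n-1\geq2$. For a continuous function $h$ on $\R^d/\mathbb Z^d$, define
\[
\Delta_jh(x)=\frac1{s_j}\max_{|w|\leq s_j}\bigl(h(x+w)+h(x-w)-2h(x)\bigr),\qquad Sh=\sum_{j\geq0}(\Delta_jh)^2.
\]
Let $h$ be $C^1$, and let $\xi=(x,h(x))$ be a Jones point of its epigraph. Then $\nu_j$ tends to the upward normal at $\xi$. For a fixed integer $l$ and all $|w|\leq s_j$, the boundary points $(x\pm w,h(x\pm w))$ lie in $B(\xi,s_{j-l})\setminus B_{j-l}^+$. Adding the two resulting inequalities gives $\Delta_jh(x)\leq Cb_{j-l}$ for large $j$. Thus $Sh(x)<\infty$. By Theorem~\ref{thm:growth}, it suffices to find $h\in C^1$ with $Sh=\infty$ almost everywhere.

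The set
\[
\mathcal U_N=\bigl\{h\in C^1(\R^d/\mathbb Z^d):|\{Sh>N\}|>1-1/N\bigr\}
\]
is open, because each partial sum of $Sh$ is continuous in $h$ for the uniform norm. By Baire's theorem, it is enough to show that each $\mathcal U_N$ is dense. If $h_0$ is smooth and $\alpha>0$, then
\[
\sqrt{S(h_0+\alpha g)}\geq\alpha\sqrt{Sg}-C(h_0).
\]
After mollification, it therefore suffices to construct, for every $N$, a periodic $1$-Lipschitz function $g$ with $0\leq g\leq1$ and $|\{Sg>N\}|>1-1/N$.

Let $\eta,p>0$ be small, let $\Lambda=\lfloor\eta p^{-d}\rfloor$, and let $t_l=2^{-lL}$ for $1\leq l\leq\Lambda$, where $L$ is a large integer depending on $p$ and $d$. Take independent uniformly random translates $Z_l$ of the lattices $t_l\mathbb Z^d$, and put
\[
r_l(x)=\dist(x,Z_l),\qquad g=\max_l\,(pt_l-r_l)_+.
\]
Fix $x$. The probability that $g(x)>0$ is at most $C\Lambda p^d\leq C\eta$. If $g(x)=0$, then $pt_l\leq r_l(x)\leq\sqrt d\,t_l$ for every $l$. The index $j$ with $r_l(x)\leq s_j<2r_l(x)$ satisfies $\Delta_jg(x)\geq pt_l/(2r_l(x))$. For large $L$, these indices are distinct and nonnegative. Hence
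\[
Sg(x)\geq\frac14\sum_{l=1}^\Lambda X_l,\qquad X_l=\min\bigl\{1,(pt_l/r_l(x))^2\bigr\}.
\]
The $X_l$ are independent and take values in $[0,1]$. Since $d\geq2$,
\[
\mathbb E\sum_lX_l\geq c\Lambda p^2\int_p^{1/2}r^{d-3}\,dr\longrightarrow\infty\quad(p\to0).
\]
The variance of the sum is at most its mean, so $\sum_lX_l>4N$ with probability tending to $1$. Choosing first $\eta$ and then $p$, we get $Sg(x)>N$ with probability greater than $1-1/N$, for every $x$. Fubini's theorem provides the required $g$.
\end{proof}

\begin{thebibliography}{ZKSV12}

\bibitem[AZ91]{AZ91} K. Astala and M. Zinsmeister, \emph{Teichm\"uller spaces and BMOA}, Math. Ann. \textbf{289} (1991), 613--625.

\bibitem[Bis10]{Bis10} C. J. Bishop, \emph{Conformal mapping in linear time}, Discrete Comput. Geom. \textbf{44} (2010), 330--428.

\bibitem[BJ94]{BJ94} C. J. Bishop and P. W. Jones, \emph{Harmonic measure, $L^2$ estimates and the Schwarzian derivative}, J. Anal. Math. \textbf{62} (1994), 77--113.

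\bibitem[BHK01]{BHK01} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem[BS00]{BS00} M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem[BH99]{BH99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Fan90]{Fan90} X. Fang, \emph{The Cauchy integral of Calder\'on and analytic capacity}, Ph.D. thesis, Yale University, 1990.

\bibitem[GM05]{GM05} J. B. Garnett and D. E. Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem[GO79]{GO79} F. W. Gehring and B. G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Anal. Math. \textbf{36} (1979), 50--74.

\bibitem[GP76]{GP76} F. W. Gehring and B. P. Palka, \emph{Quasiconformally homogeneous domains}, J. Anal. Math. \textbf{30} (1976), 172--199.

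\bibitem[H\"as07]{H07} P. H\"ast\"o, \emph{Isometries of the quasihyperbolic metric}, Pacific J. Math. \textbf{230} (2007), 315--326.

\bibitem[HL20]{HL20} D. A. Herron and J. Lindquist, \emph{Hyperbolic distance versus quasihyperbolic distance in plane domains}, arXiv:2011.11016.

\bibitem[HRS20]{HRS20} D. A. Herron, A. Richard and M. A. Snipes, \emph{Chordal Hausdorff convergence and quasihyperbolic distance}, Anal. Geom. Metr. Spaces \textbf{8} (2020), 36--67.

\bibitem[HI01]{HI01} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem[Jon90]{Jon90} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[Mag12]{Mag12} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

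\bibitem[Mak90]{Mak90} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem[MO86]{MO86} G. J. Martin and B. G. Osgood, \emph{The quasihyperbolic metric and associated estimates on the hyperbolic metric}, J. Anal. Math. \textbf{47} (1986), 37--53.

\bibitem[NA15]{NA15} N. Nikolov and L. Andreev, \emph{Estimates of the Kobayashi and quasi-hyperbolic distances}, arXiv:1510.01571.

\bibitem[NT16]{NT16} N. Nikolov and P. J. Thomas, \emph{Boundary behavior of the quasi-hyperbolic metric}, arXiv:1601.04171.

\bibitem[Pan26]{Pan26} A. Pandey, \emph{A complete classification of isometries of quasihyperbolic domains}, arXiv:2611.24282.

\bibitem[Ric19]{R19} A. Richard, \emph{Quasihyperbolic distance, pointed Gromov--Hausdorff distance, and bounded uniform convergence}, Ph.D. thesis, University of Cincinnati, 2019.

\bibitem[Sul79]{Sul79} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 171--202.

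\bibitem[ZKSV12]{ZKSV} X. Zhang, R. Kl\'en, V. Suomala and M. Vuorinen, \emph{Volume growth of quasihyperbolic balls}, arXiv:1208.5355.

\end{thebibliography}
\end{document}
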